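\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{{\bf Proof. }}{\hfill$\square$ \vskip .5cm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\p}{{\partial}}
\newcommand{\nn}{{\bf n}}
\newcommand{\Om}{\Omega}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\detz}{{\det}_\zeta}

\begin{document}
\title{The determinant of the discrete Laplacian\\ on a region with curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U\subset\R^2$ have a piecewise smooth boundary with finitely many
inflections, and let $A$ be the set of lattice points, or of lattice squares,
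in a dilate $LU+u$. We show that the discrete Laplacian on $A$ has
log-determinant
$$\frac{4G}\pi|A|+L\int_{\p U}\tau(\nn)\,ds-2\zeta_U(0)\log L
+\log\detz\Delta_U+\chi C_0+\Psi+\sum_jK_j+o(1).$$
Here $\tau$ is an explicit surface tension, the $K_j$ are bounded corner terms,
and $\Psi$ is a bounded oscillating term, built from one Toeplitz determinant
for each tangent line of rational slope. This extends Kenyon's asymptotic count
of spanning trees from rectilinear polygons to curved regions. For polygons
with arbitrary slopes the error is $O(L^{-1}\log^2L)$, which is sharp up to the
logarithms. The hypothesis on inflections cannot be dropped, even for
$C^\infty$ boundaries, but it is not needed if one averages over $u$.
\end{abstract}

\section{Introduction}
For a finite set $A\subset\Z^2$ let $\Delta_A$ be the matrix indexed by $A$
with $4$ on the diagonal and $-1$ for each pair of neighbors. Its determinant
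normalizes the Gaussian free field on $A$. When $A$ is the set of faces of a
simply connected subgraph $H$ of $\Z^2$, the determinant also counts the
spanning trees of $H$ and, through Temperley's bijection, the domino tilings of
an associated polyomino.

Kenyon \cite{Ken} found its asymptotics when $H$ fills a rectilinear polygon
dilated by a large factor $L$, starting from the formula of Duplantier and
David \cite{DD} for a rectangle. His expansion has an area term, a perimeter
term, a logarithmic term and a term depending on the shape, with an
undetermined $o(1)$ in the coefficient of $\log L$. Finski \cite{Fin} related
the shape term to the $\zeta$-regularized determinant and treated square-tiled
surfaces. Izyurov and Khristoforov \cite{IK} obtained the expansion up to
$o(1)$ on surfaces glued from squares or equilateral triangles. Greenblatt
\cite{Gr} obtained it for integer dilates of polygons with integer vertices,
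with error $O(L^{-2/7}\log^{23/14}L)$. These are the most general results we
know of. In all of them the sides are straight and the lattice is periodic
along each side.

We allow curved sides and arbitrary slopes. A {\bf region} is a bounded
connected open set $U\subset\R^2$ bounded by finitely many disjoint simple
closed curves. Each curve is either $C^3$, or a finite union of $C^3$ arcs
({\bf sides}) which meet at corners with interior angles
$\alpha_j\in(0,2\pi)$. We write $\chi$ for the Euler characteristic and $\nn$
for the outward unit normal. A region is {\bf finitely inflected} if its
boundary is a finite union of arcs on each of which the curvature is everywhere
$\geq0$ or everywhere $\leq0$. Polygons, convex regions and regions with
real-analytic sides are examples.

\begin{thm}\label{main}
Let $U$ be a finitely inflected region and $\Om=LU+u$. Let $A$ be either the
set of lattice points in $\Om$ or the set of closed lattice squares contained
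in $\Om$. As $L\to\infty$, uniformly in $u\in\R^2$,
\begin{equation}\label{mainform}
\begin{split}
\log\det\Delta_A={}&\frac{4G}\pi|A|+L\int_{\p U}\tau(\nn)\,ds
-2\zeta_U(0)\log L+\log\detz\Delta_U\\
&+\chi C_0+\Psi(\Om)+\sum_jK_j(\Om)+o(1).
\end{split}
\end{equation}
Here $G$ is Catalan's constant, $\detz\Delta_U$ is the regularized determinant
of the Dirichlet Laplacian on $U$,
\begin{equation}\label{zeta0}
\zeta_U(0)=\frac\chi6+\sum_j\frac{(\pi-\alpha_j)^2}{24\pi\alpha_j},
\end{equation}
and $C_0$ is independent of $U$ (it has one value for points and one for
squares). The function $\tau$ and the bounded term $\Psi$ are given by
(\ref{tau}) and (\ref{Psi}) below. The term $K_j(\Om)$ is bounded. It is the
sum of a series whose terms, apart from a tail of size $O(1/\rho)$, count
lattice points and areas within distance $\rho$ of the $j$-th corner.

If $U$ is a polygon then $\Psi=0$, the error is $O(L^{-1}\log^2L)$, and $K_j$
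may be taken to depend only on the infinite wedge at the $j$-th corner of
$\Om$, modulo lattice translations.
\end{thm}

\begin{cor}\label{trees}
Let $H$ be the graph formed by the vertices and edges of $\Z^2$ contained in
$\Om$. Let ${\cal T}(H)$ be its number of spanning trees (of maximal spanning
forests, if $H$ is disconnected). Then $\log{\cal T}(H)$ equals the right side
of (\ref{mainform}) for squares, plus
$\log\det\left(\int_U\nabla\omega_i\cdot\nabla\omega_j\right)$, where the
$\omega_i$ are the harmonic measures of the holes of $U$, if there are any.
In particular, if $H$ has $|H|$ vertices,
$$\log{\cal T}(H)=\frac{4G}\pi|H|+L\int_{\p U}\Bigl(\tau(\nn)-\frac{2G}\pi
\|\nn\|_1\Bigr)ds-2\zeta_U(0)\log L+O(1).$$
\end{cor}

To define the terms, let $c(x)$, $x\in\Z^2$, be the Fourier coefficients of
$\log(4-2\cos\xi_1-2\cos\xi_2)$. They are $O(|x|^{-2})$. The surface tension is
\begin{equation}\label{tau}
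\tau(\nn)=\frac14\sum_{x\in\Z^2}c(x)^2\,|x\cdot\nn|.
\end{equation}
For a primitive vector $\nu\in\Z^2$ put
$$b_\nu=\sum_{j\geq1}j\,c(j\nu)^2,\qquad
\phi_\nu(\xi)=\exp\sum_{j\neq0}c(j\nu)e^{ij\xi},$$
and note that $\sum_\nu b_\nu<\infty$. Let $T_k(\phi)$ be the $k\times k$
Toeplitz determinant with symbol $\phi$. We set $T_0=1$ and
$\log T_\infty(\phi_\nu^{\pm1})=b_\nu$.

A {\bf tangency} with normal $\nu$ is a maximal arc of $\p\Om$, possibly a
single point, on which $\nn=\nu/|\nu|$, which has no corner on it or at its
ends, and across which $\nn$ turns through this direction. We name a tangency
by its midpoint $a$. It is convex ($\sigma_a=1$) or concave ($\sigma_a=-1$).
Let $\ell_a$ be the lattice line $\nu\cdot x=\lceil\nu\cdot a\rceil-1$ in the
convex case, and $\nu\cdot x=\lceil\nu\cdot a\rceil$ in the concave case. Let
$t_a\in[0,1]$ be the value of $|\nu\cdot(x-a)|$ on $\ell_a$. Consider the
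component of $\ell_a\cap\Om$ (convex case) or of $\ell_a\setminus\Om$ (concave
case) which contains the point of $\ell_a$ nearest to $a$. Let $k_a$ be its
number of lattice points, or zero if there is no such component. When $A$
consists of squares and $|\nu|=1$, replace $k_a$ by $\max(k_a-\sigma_a,0)$.
Then
\begin{equation}\label{Psi}
\Psi(\Om)=\sum_\nu\ \sum_{a\text{ with normal }\nu}
\Bigl(\log T_{k_a}(\phi_\nu^{\sigma_a})-\bigl(t_a+\tfrac12\bigr)b_\nu\Bigr).
\end{equation}
The number of tangencies with a given normal is bounded, and
$0\leq\log T_k(\phi_\nu^{\pm1})\leq b_\nu$ by Proposition \ref{faces}. So this
series converges uniformly.

Our second theorem describes what happens without the hypothesis on
inflections.

\begin{thm}\label{general}
(a) For every region $U$, the mean of $\log\det\Delta_A-\frac{4G}\pi|A|$ over
$u\in[0,1]^2$ is
$$L\int_{\p U}\tau(\nn)\,ds-2\zeta_U(0)\log L+\log\detz\Delta_U+\chi C_0
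+\sum_jC_j+O(L^{-1/8}),$$
where $C_j$ depends only on the directions of the two sides at the $j$-th
corner.

(b) There is a simply connected region with $C^\infty$ boundary for which the
oscillation in $u$ of $\log\det\Delta_A-\frac{4G}\pi|A|$ is unbounded as
$L\to\infty$.
\end{thm}

\noindent{\bf Remarks}

\noindent{\bf 1.} Let $A=\{x\in\Z^2:|x|<L\}$ and
$t_\nu=L|\nu|-\lceil L|\nu|\rceil+1$. If $L\to\infty$ in such a way that
$Lt_\nu\to\infty$ for each $\nu$, then each $k_a\to\infty$, and
$$\log\det\Delta_A=\frac{4G}\pi|A|+L\sum_x|x|c(x)^2-\frac13\log L
+\sum_\nu b_\nu\bigl(\tfrac12-t_\nu\bigr)+const+o(1).$$
Thus the unbounded fluctuations of the Gauss circle problem enter only through
$|A|$. The Toeplitz determinants interpolate across the jumps of the sawtooth
functions.
\smallskip

\noindent{\bf 2.} For rectilinear $U$ we have
$\tau(\nn)-\frac{2G}\pi=\frac12\log(\sqrt2-1)$, as one sees from the
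rectangle, and Corollary \ref{trees} is a sharper form of Kenyon's theorem. The
exponent of $L$ in our error for polygons cannot be improved: by \cite{DD}, the
error has order $1/L$ for a square whose side $L$ is half an odd integer.
\smallskip

\noindent{\bf 3.} The corner terms also simplify when the sides are curved.
Suppose that $A$ agrees with the set built from the tangent wedge within
distance $\rho\geq1$ of the $j$-th corner. Then, up to $O(1/\rho)+o(1)$, the
term $K_j(\Om)$ is a $\Z^2$-periodic function of the position of that corner
(section \ref{cornersect}). The constants $C_0,C_j$ and the $K_j$ are given by
the series (\ref{Cq}) and (\ref{Kj}). We have not summed these in closed form.
\medskip

The starting point of the proof is classical. One expands the logarithm in
closed walks and counts the translates of each walk which fit in the region.
Kac \cite{Kac54} and Widom \cite{Wid} proved Szeg\H o theorems in this way, and
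Kac \cite{Kac66} used convex hulls of Brownian loops in the study of the heat
trace. For regular symbols, Roccaforte \cite{Roc} found the curvature term in
the continuum. On the lattice there are a two-term formula of Linnik \cite{Lin}
and further terms for polytopes \cite{Dok}; see \cite{Pf} for more references.
Formula (\ref{tau}) is what the second term of these theorems gives for our
symbol, which however has a zero. Placements of closed walks are also counted
in Zhang's recent work on extremal spanning trees \cite{Zh}. The use of a
strong coupling to match lattice and continuum constants follows \cite{Gr,IK},
and regularized determinants are expressed through Brownian loops in
\cite{APPS}.

The new ingredient is a comparison between the number of translates of a walk
which fit and the area of the set of real translates which fit. Along most of
the boundary a single extreme vertex of the walk is the obstruction. That
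vertex is a lattice point, so the lattice point error there is the same as for
$\Om$ itself, and it cancels. What remains is $O(r^{5/3})$ for a walk of
diameter $r$, whatever the size of $L$. Walks of diameter at least $r$ have
weight $O(r^{-2})$, so dominated convergence applies.
\medskip

Section \ref{defs} collects the background. Section \ref{count} deduces the
expansions from two lemmas, which are proved in sections \ref{areasect} and
\ref{latticesect}. Section \ref{treesect} deals with spanning trees and section
\ref{counter} with Theorem \ref{general}(b). Two auxiliary proofs are in the
appendix.

\section{Definitions and Background}\label{defs}
Implied constants depend on $U$ only, and $L$ is large. We fix a large constant
$\lambda$ and then a small constant $\delta$, both depending on $U$.

\subsection{Erosions}
For a nonempty compact set $F$ let $\Om\ominus F=\{x:x+F\subset\Om\}$ and
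$h_F(\nn)=\max_{p\in F}p\cdot\nn$. Put $S=\{0\}$ in the case of points and
$S=[0,1]^2$ in the case of squares, so that $A=\Z^2\cap(\Om\ominus S)$. Define
\begin{align*}
N(F)&=\#\bigl(\Z^2\cap(\Om\ominus F)\bigr),&D(F)&=N(F)-|\Om\ominus F|,\\
V(F)&=|\Om|-|\Om\ominus F|,&V_0(F)&=V(F)-\int_{\p\Om}h_F(\nn)\,ds.
\end{align*}

\begin{lemma}\label{thin}
For $0<\eta\leq\rho$, the $\eta$-neighborhood of $\p(\Om\ominus F)$ meets any
disk of radius $\rho$ in a set of area $O(\eta\rho)$, uniformly in $F$. The same
holds with a half-plane or a fixed wedge in place of $\Om$.
\end{lemma}

The proof is in the appendix. As a consequence, if the complements of two such
erosions lie within $\eta$ of each other near a disk of radius $\rho$, then
inside that disk the erosions differ by a set of area $O(\eta\rho)$. In
particular, for $F,F'$ at Hausdorff distance $\eta$,
\begin{equation}\label{lip}
V_0(F)-V_0(F')=O(\eta L).
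\end{equation}

\subsection{Loops}
A {\bf loop} is a nearest-neighbor path $\gamma$ from $0$ to $0$ with
$|\gamma|\geq2$ steps. We also write $\gamma$ for its set of vertices. Its
weight is $w(\gamma)=4^{-|\gamma|}/|\gamma|$. If $p_n(x)$ is the transition
probability of simple random walk, the power series of the logarithm gives
\begin{equation}\label{cx}
c(x)=(\log4)1_{x=0}-\sum_{n\geq1}\frac{p_n(x)}n.
\end{equation}
The bound $c(x)=O(|x|^{-2})$ follows from the Gaussian bound on $p_n$. As is
well known $c(0)=4G/\pi$, so the loops have total weight $g=\log4-4G/\pi$. The
same series gives (compare \cite[Chapter 9]{LL})
$$\log\det\Delta_A=|A|\log4-\sum_\gamma w(\gamma)N(\gamma+S).$$
Since $|A|=N(S)$, this can be rewritten as
\begin{equation}\label{split}
\begin{split}
\log\det\Delta_A=\frac{4G}\pi|A|&+\sum_\gamma w(\gamma)\bigl(V(\gamma+S)-V(S)\bigr)\\
&+\sum_\gamma w(\gamma)\bigl(D(S)-D(\gamma+S)\bigr).
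\end{split}
\end{equation}

The loops with $2n$ steps have total weight
$w_n=\frac1{2\pi n^2}+O(n^{-3})$. Let $\gamma_n$ be a uniform such loop, and put
$r(\gamma)=2+\max_{x\in\gamma}|x|$. By the reflection principle
$r(\gamma_n)/\sqrt n$ has Gaussian tails, uniformly in $n$. Hence for fixed
$0\leq b<2$ and all $\rho\geq1$,
\begin{equation}\label{tail}
\sum_{r(\gamma)\geq\rho}w(\gamma)\,r(\gamma)^b=O(\rho^{b-2}).
\end{equation}

Let $B_t$ be the range of a planar Brownian bridge from $0$ to $0$ of duration
$t$, for the Brownian motion of variance $2t$ in each coordinate. Lawler and
Trujillo Ferreras \cite[Corollary 3.2]{LT} couple $\gamma_n$ with the bridge of
duration $n/2$ so that, both being parametrized by $[0,1]$, they stay within
$O(\log n)$ of each other except with probability $O(n^{-30})$. So the Hausdorff
distance $\eta_n$ between $\gamma_n+S$ and $B_{n/2}$ satisfies
\begin{equation}\label{kmt}
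\E\,\eta_n^2=O(\log^2(2n)).
\end{equation}

\subsection{Faces of a loop}
Let $\nu$ be primitive and let $v$ be $\nu$ rotated by $+\pi/2$. The points of
$\gamma$ which maximize $\nu\cdot x$ lie on a line parallel to $v$. Counted in
steps of $v$ from the first of them, they form a set
$\Phi\subset\{0,\dots,m\}$ containing $0$ and $m$. We write $m=m_\nu(\gamma)$.
With $I$ an interval of $k$ integers, define
$$\beta^{+}_{\nu,k}(\gamma)=\min(k,m),\qquad
\beta^{-}_{\nu,k}(\gamma)=|I-\Phi|-k.$$
Both vanish for $k=0$, are nondecreasing in $k$, and equal $m$ for $k\geq m$. We
put $\beta^\pm_{\nu,\infty}=m$.

\begin{prop}\label{faces}
We have
$$\sum_\gamma w(\gamma)\beta^\pm_{\nu,k}(\gamma)=\log T_k(\phi_\nu^{\pm1}),\quad
\sum_\gamma w(\gamma)m_\nu(\gamma)=b_\nu,\quad
\sum_\gamma w(\gamma)h_\gamma(\nn)=\tau(\nn).$$
\end{prop}
This is also proved in the appendix.

\subsection{The regularized determinant}
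If $\mu_i$ are the Dirichlet eigenvalues of $U$, then $\zeta_U(s)$ is the
continuation of $\sum\mu_i^{-s}$ and $\log\detz\Delta_U=-\zeta_U'(0)$. By
scaling,
\begin{equation}\label{scale}
\log\detz\Delta_\Om=\log\detz\Delta_U-2\zeta_U(0)\log L.
\end{equation}
For $C^\infty$ sides, the constant term of the heat trace, which is
$\zeta_U(0)$, equals
$\frac1{12\pi}\int\kappa\,ds+\sum_j\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}$, with
$\kappa$ the curvature \cite[Theorem 1.2]{NRS}. By the Gauss--Bonnet theorem
this is (\ref{zeta0}). Section \ref{sumsect} shows that for $C^3$ sides
$\zeta_U$ is still regular at $0$ and (\ref{zeta0}) still holds.

\section{Counting the translates of a loop}\label{count}
The two sums in (\ref{split}) are evaluated by the following lemmas.

\begin{lemma}\label{arealemma}
For every region $U$,
\begin{multline*}
\sum_\gamma w(\gamma)\bigl(V(\gamma+S)-V(S)\bigr)\\
=\int_{\p\Om}\tau(\nn)\,ds+\log\detz\Delta_\Om+\chi C_0+\sum_jC_j+O(L^{-1/8}),
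\end{multline*}
where $C_0$ depends only on $S$, and $C_j$ only on $S$ and the directions of the
sides at the $j$-th corner. For a polygon the error is $O(L^{-1}\log^2L)$.
\end{lemma}

\begin{lemma}\label{latticelemma}
Let $U$ be finitely inflected, let $\gamma$ be a loop and $r=r(\gamma)$. There
are numbers $X_j(\gamma,\Om)=O(r)$, computed from lattice points and areas
within $O(r)$ of the $j$-th corner, such that
\begin{multline*}
D(S)-D(\gamma+S)\\
=\sum_\nu\sum_a\Bigl(\beta^{\sigma_a}_{\nu,k_a}(\gamma)
-\bigl(t_a+\tfrac12\bigr)m_\nu(\gamma)\Bigr)+\sum_jX_j(\gamma,\Om)+e(\gamma),
\end{multline*}
where $e(\gamma)=O(r^{5/3})$, and $e(\gamma)\to0$ as $L\to\infty$ for each fixed
$\gamma$, uniformly in $u$.

If $U$ is a polygon then $e(\gamma)=O(r)$. For $r\leq\delta L$ we then have
$e(\gamma)=0$ and $X_j(\gamma,\Om)=X_j(\gamma,W_j)$. Here $X_j(\gamma,W_j)$ is
$O(r)$ for all $\gamma$, and depends only on $S$, $\gamma$ and the wedge $W_j$
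at the corner, modulo lattice translations.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.}
Insert both lemmas in (\ref{split}) and use (\ref{scale}). By Proposition
\ref{faces} the tangencies contribute $\Psi(\Om)$; the sums may be exchanged
since $\sum b_\nu<\infty$. Define
\begin{equation}\label{Kj}
K_j(\Om)=C_j+\sum_\gamma w(\gamma)X_j(\gamma,\Om).
\end{equation}
By (\ref{tail}) with $b=1$ this is bounded, and the loops with $r\geq\rho$
contribute $O(1/\rho)$. By (\ref{tail}) with $b=5/3$ and dominated convergence,
$\sum_\gamma w(\gamma)\sup_u|e(\gamma)|\to0$. This proves (\ref{mainform}).

A polygon has no tangencies. The sum of the $w(\gamma)e(\gamma)$, and the change
in (\ref{Kj}) when $\Om$ is replaced by $W_j$, involve only loops with
$r>\delta L$. Both are $O(1/L)$ by (\ref{tail}).
\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{general}(a).}
The mean of $N(F)$ over $u$ is $|\Om\ominus F|$. So the last sum in
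(\ref{split}) has mean zero, and Lemma \ref{arealemma} gives the result.
\hfill$\square$

\section{The area lost at the boundary}\label{areasect}
This section proves Lemma \ref{arealemma}.

\subsection{One compact set}
\begin{prop}\label{oneset}
Let $F$ be a compact subset of the disk $|x|\leq r$, with $0\in F$. Then
$$V_0(F)=-Q(F)+O(r^{5/2}L^{-1/2}),\qquad
Q(F)=\chi\Area(\conv F)+\sum_jQ_j(F).$$
Each summand of $Q$ is homogeneous of degree $2$, and changes by
$O(\eta^{1/2}r^{3/2})$ when $F$ is replaced by another such set at Hausdorff
distance $\eta$. The functional $Q_j$ is determined by the directions of the
sides at the $j$-th corner, and rotates with them.

For a polygon the error is $O(r^2)$ and vanishes for $r\leq\delta L$, and $Q$
changes by $O(\eta r)$.
\end{prop}

\begin{proof}
We will have $Q(F)=O(r^2)$. If $r>\delta L$ then also $V_0(F)=O(r^2)$, and the
error bounds are trivial. Assume $r\leq\delta L$.

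Orient $\p\Om$ with $\Om$ on its left. Let $\theta$ be the argument of $\nn$,
let $\nn^\perp=d\nn/d\theta$ be the unit tangent, and let $\kappa=d\theta/ds$.
Then $\kappa=O(L^{-1})$ and $d\kappa/ds=O(L^{-2})$. Write $h(\theta)=h_F(\nn)$,
and $h'$ for its right derivative. The point $h\nn+h'\nn^\perp$ is an extreme
point of $P=\conv F$, and so belongs to $F$. The measure $h+h''$ gives the length
of the part of $\p P$ with given normals, and has total mass at most $2\pi r$.

The set $\Om\setminus(\Om\ominus F)$ lies within $r$ of $\p\Om$. Cut it along the
normals to the sides at arc length $R=\lambda r$ from each corner. This leaves a
strip along each side and a piece at each corner.

{\it The strips.} In the frame $(\nn^\perp,\nn)$ at a boundary point $z(s)$, the
region is locally the subgraph of a function
$-\frac12\kappa\xi^2+O(|\xi|^3/L^2)$. So $z(s)-y\nn$ is in the strip exactly
when $0<y\leq y(s)$, where
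$$y(s)=\max_{p\in F}\Bigl(p\cdot\nn+\tfrac12\kappa(p\cdot\nn^\perp)^2\Bigr)
+O(r^3/L^2).$$
The maximum is at least $h+\frac12\kappa h'^2$. For an upper bound choose
$\epsilon\asymp r/L$ with $\tan\epsilon\geq r\sup|\kappa|$. Let $\mu(\theta)$ be
the length of the part of $\p P$ whose normals are within $\epsilon$ of
$\theta$. If $p\in P$ and $\xi=p\cdot\nn^\perp$, then by convexity
$$p\cdot\nn\leq h-\bigl(|\xi-h'|-\mu\bigr)_+\tan\epsilon,\qquad\text{while}\quad
\tfrac12|\kappa(\xi^2-h'^2)|\leq|\kappa|r|\xi-h'|.$$
So the maximum is at most $h+\frac12\kappa h'^2+|\kappa|r\mu(\theta)$.

We claim that, uniformly in $\theta_0$, the integral of $|\kappa|\,ds$ over the
set where $\theta$ is within $\epsilon$ of $\theta_0$ modulo $2\pi$ is
$O(\sqrt\epsilon)$. By scale invariance we may work on $U$. The points with
$|\kappa|\leq\sqrt\epsilon$ contribute $O(\sqrt\epsilon)$. Since $\kappa$ is
Lipschitz on each side, the other points lie in $O(\epsilon^{-1/2})$ arcs on
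which $\theta$ is monotone, and each of these contributes $O(\epsilon)$. This
proves the claim, and Fubini's theorem gives
$\int|\kappa|r\mu\,ds=O(r^2\sqrt\epsilon)=O(r^{5/2}L^{-1/2})$.

The area element is $(1-\kappa y)\,dy\,ds$. So the strips have total area
\begin{equation}\label{strips}
\int\Bigl(y(s)-\tfrac12\kappa y(s)^2\Bigr)ds
=\int h\,ds-\frac12\int(h^2-h'^2)\,d\theta+O(r^{5/2}L^{-1/2}),
\end{equation}
the integrals being over the shortened sides. Let $\nn_j^\pm$ be the two normals
at the $j$-th corner. Extending the integrals on the right to the whole sides
adds $\sum_jR\bigl(h_F(\nn_j^-)+h_F(\nn_j^+)\bigr)+O(r^3/L)$.

{\it The corners.} Within distance $O(R)$ of a corner, the sides and the two
cuts are within $O(r^2/L)$ of those of the tangent wedge. By Lemma \ref{thin},
the corner piece has the same area as the corresponding piece for the wedge, up
to $O(r^3/L)$. Write the latter area as
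$$R\bigl(h_F(\nn_j^-)+h_F(\nn_j^+)\bigr)+Y_j(F).$$
Along a straight side the strip has width $h$, so $Y_j(F)$ is independent of
$R\geq\lambda r$. It is therefore homogeneous of degree $2$. By Lemma
\ref{thin} it changes by $O(\eta r)$ when $F$ moves by $\eta$.

Adding the pieces, we get the asserted expansion with
$$Q(F)=\frac12\int_{\text{sides}}(h^2-h'^2)\,d\theta-\sum_jY_j(F).$$
For a polygon the integral is absent and all the steps above are exact, which
gives the last assertion. In general, counting its jumps at the corners, the
normal makes $\chi$ full turns along $\p\Om$. Also
$\frac12\int_0^{2\pi}(h^2-h'^2)\,d\theta=\Area(P)$. So $Q$ has the stated form,
where $Q_j=-Y_j-\frac12\int(h^2-h'^2)\,d\theta$ and the integral is taken over
the jump at the $j$-th corner. Finally, if $\tilde h$ is the support function of
a second set at distance $\eta$, then
$$\int_0^{2\pi}(h'-\tilde h')^2\,d\theta=-\int(h-\tilde h)\,d(h'-\tilde h')
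=O(\eta r).$$
The Cauchy--Schwarz inequality now gives the bound $O(\eta^{1/2}r^{3/2})$.
\end{proof}

\subsection{Summing over loops}\label{sumsect}
For $q$ one of the functionals $\Area\circ\conv$, $Q_j$, $Q$, put
$a(q)=\E\,q(B_1)/4\pi$, and write $a=a(Q)$. Let $f(t)=\E\,V_0(B_t)$. By
(\ref{lip}) and Proposition \ref{oneset},
$$f(t)=O(L\sqrt t),\qquad f(t)=-4\pi at+O(t^{5/4}L^{-1/2}).$$
Since $\E\,h_{B_t}(\nn)=\frac12\sqrt{\pi t}$, Kac's formula for the heat trace
reads
$$\operatorname{Tr}e^{-t\Delta_\Om}=\frac{\E\,|\Om\ominus B_t|}{4\pi t}
=\frac{|\Om|}{4\pi t}-\frac{|\p\Om|}{8\sqrt{\pi t}}-\frac{f(t)}{4\pi t}.$$
The two pure powers contribute nothing to the continued Mellin transform. So
for $s$ near $0$ and any $T>0$,
$$\Gamma(s)\zeta_\Om(s)=\frac{aT^s}s
-\int_0^Tt^{s-1}\Bigl(\frac{f(t)}{4\pi t}+a\Bigr)dt
-\int_T^\infty t^{s-1}\frac{f(t)}{4\pi t}\,dt.$$
Thus $\zeta_\Om(0)=a$. By rotation invariance $a$ depends only on $\chi$ and the
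angles $\alpha_j$, so (\ref{zeta0}) extends from $C^\infty$ to $C^3$ sides. In
particular $a(\Area\circ\conv)=1/6$. Moreover, with $\gamma_E$ Euler's constant,
\begin{equation}\label{zetaprime}
\log\detz\Delta_\Om=-a(\log T+\gamma_E)+\int_T^\infty\frac{f(t)}{4\pi t^2}\,dt
+O(T^{1/4}L^{-1/2}).
\end{equation}

Since $h_{\gamma+S}=h_\gamma+h_S$, Proposition \ref{faces} shows that the sum in
Lemma \ref{arealemma} is
$$\int_{\p\Om}\tau(\nn)\,ds+\sum_nw_n\,\E\bigl(V_0(\gamma_n+S)-V_0(S)\bigr).$$
Split the last sum at an integer $M$ and put $T=M/2$. By (\ref{lip}) and
(\ref{kmt}), the $n$-th expectation is $f(n/2)+O(L\log(2n))$. By (\ref{lip}) and
Brownian scaling, $f(t)-f(t')=O(L|\sqrt t-\sqrt{t'}|)$. So the terms with $n>M$
add up to
$$\int_T^\infty\frac{f(t)}{4\pi t^2}\,dt+O(LM^{-1}\log M).$$
By Proposition \ref{oneset}, the terms with $n\leq M$ add up to
$$-\sum_{n\leq M}w_n\,\E\bigl(Q(\gamma_n+S)-Q(S)\bigr)+O(M^{1/4}L^{-1/2}).$$
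Define
\begin{equation}\label{Cq}
C(q)=-a(q)\log2+\sum_{n\geq1}\Bigl(\frac{a(q)}n
-w_n\,\E\bigl(q(\gamma_n+S)-q(S)\bigr)\Bigr).
\end{equation}
We have $w_n\E\,q(B_{n/2})=a(q)/n+O(n^{-2})$. By (\ref{kmt}) and Proposition
\ref{oneset}, the $n$-th term of (\ref{Cq}) is therefore
$O(n^{-5/4}\log^{1/2}(2n))$. Using (\ref{zetaprime}) and
$\sum_{n\leq M}\frac1n=\log M+\gamma_E+O(1/M)$, we conclude that the sum over
all $n$ is
$$\log\detz\Delta_\Om+C(Q)
+O\bigl(M^{1/4}L^{-1/2}+LM^{-1}\log M+M^{-1/4}\log^{1/2}M\bigr).$$
Take $M=\lfloor L^{3/2}\rfloor$, and set $C_0=C(\Area\circ\conv)$ and
$C_j=C(Q_j)$. This proves the general case.

For a polygon, the first error term comes only from random walk and Brownian
loops of duration $O(M)$ with radius greater than $\delta L$. By the Gaussian
tails it is $O(1/L)$ if $M=\lfloor\epsilon_0L^2/\log L\rfloor$ and $\epsilon_0$
is small. The third error term improves to $M^{-1/2}\log M$, since $Q$ changes
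by $O(\eta r)$. The total is $O(L^{-1}\log^2L)$.
\hfill$\square$

\section{The lattice point error}\label{latticesect}
We now prove Lemma \ref{latticelemma}. Fix $\gamma$, and put $r=r(\gamma)$ and
$R=\lambda r$. Let $F$ be one of the sets $\{0\}$, $S$, $\gamma+S$.

\subsection{Matching the boundaries}\label{matchsect}
The {\bf cell} of $x\in\Z^2$ is the closed unit square centered at $x$. For a set
$E$ let $d_E(x)$ be $1_E(x)$ minus the area of the part of $E$ in this cell. Then
$$D(F)=\sum_xd_{\Om\ominus F}(x),\qquad d_{E-p}(x)=d_E(x+p)\quad(p\in\Z^2),$$
and $d_E(x)=0$ unless the cell meets $\p E$. By Lemma \ref{thin}, the sum of
$|d_{\Om\ominus F}|$ over a disk of radius $\rho\geq1$ is $O(\rho)$. In
particular $D(F)=O(L)$.

Let $Z$ consist of the corners of $\Om$, together with the tangencies whose
normal is an outer normal of an edge of $\conv(\gamma+S)$. (A segment has two
edges.) This lattice polygon has perimeter $O(r)$, and $k$ distinct primitive
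vectors have total length at least a constant times $k^{3/2}$. So it has
$O(r^{2/3})$ edges. As $U$ is finitely inflected, $|Z|=O(r^{2/3})$. For a polygon
$Z$ is just the set of corners.

Along a component of $\p\Om\setminus Z$, the normal does not cross any edge
normal of $\conv F$. So the component has a {\bf vertex}: a vertex $p$ of
$\conv F$ which maximizes $p\cdot\nn$ at all of its points. This vertex is unique
unless the component is a straight side. In that case we take the maximizing
vertex which is last in the direction of the side. Note that $p\in F\cap\Z^2$.

For $z\in Z$ and $x\in\Z^2$, consider the two components which issue from $z$.
Let $p_z(x)$ be the vertex of the one whose tangent half-line at $z$ is nearer to
$x$ (ties play no role). The {\bf window} of $F$ at $z$ is
$\{x\in\Z^2:|x+p_z(x)-z|\leq R\}$. Let $E_z(F)$ be the sum of
$d_{\Om\ominus F}$ over this window. For the $j$-th corner $z_j$ we define
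$$X_j(\gamma,\Om)=E_{z_j}(S)-E_{z_j}(\gamma+S).$$
This is $O(r)$. The sum over tangencies in Lemma \ref{latticelemma} is also
$O(r)$, since $\sum_\nu m_\nu(\gamma)$ is at most the perimeter of $\conv\gamma$.
So $e(\gamma)=O(r)$ when $r>\delta L$. From now on assume $r\leq\delta L$.

We have $d_{\Om\ominus F}(x)=0$ when $x$ is farther than $2r$ from $\p\Om$. Let
$x$ be within $3r$ of $\p\Om$ and at least $R/2$ from $Z$. Within distance $10r$
of $x$ the region is a subgraph $\{y_2<\varphi(y_1)\}$ in suitable coordinates,
and the graph of $\varphi$ is part of one component of $\p\Om\setminus Z$. Let
$p(x)$ be the vertex of this component. The gradient of $y_2-\varphi(y_1)$ is a
positive multiple of an outward normal of the component. By the mean value
theorem, for $y$ near the cell of $x$, this function attains its maximum over
$y+F$ at $y+p(x)$. Thus $\Om\ominus F$ and $\Om-p(x)$ coincide near the cell, and
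\begin{equation}\label{key}
d_{\Om\ominus F}(x)=d_\Om(x+p(x)).
\end{equation}

Let $Y$ be the set of lattice points whose cells meet $\p\Om$ and whose distance
from $Z$ exceeds $R$. Two such points within $2r$ of each other have the same
vertex. So $y\mapsto y-p(y)$ is injective on $Y$, and by (\ref{key})
\begin{equation}\label{match}
D(F)=\sum_{y\in Y}d_\Om(y)+\sum_{x\text{ not in the image of }Y}
d_{\Om\ominus F}(x).
\end{equation}
Again by (\ref{key}), each $x$ with $d_{\Om\ominus F}(x)\neq0$ and
$\dist(x,Z)>R+r$ is the image of $x+p(x)\in Y$. So the second sum is
$O(r|Z|)$. The first sum does not depend on $F$. This proves that
$e(\gamma)=O(r^{5/3})$, and that $e(\gamma)=O(r)$ for a polygon.

Suppose that the points of $Z$ are more than $4R$ apart. This holds for a
polygon, and in general it holds for fixed $\gamma$ once $L$ is large. Let $x$ be
near $z\in Z$, with $d_{\Om\ominus F}(x)\neq0$. If $|x-z|<R-r$ then $x$ is in the
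window and not in the image of $Y$. Otherwise $p_z(x)=p(x)$, and $x$ is in the
image of $Y$ exactly when $|x+p(x)-z|>R$. So the second sum in (\ref{match}) is
$\sum_zE_z(F)$, and
\begin{equation}\label{local}
D(S)-D(\gamma+S)=\sum_{z\in Z}\bigl(E_z(S)-E_z(\gamma+S)\bigr).
\end{equation}
For a polygon this says that $e(\gamma)=0$.

\subsection{At a tangency}
A tangency which is not in $Z$ has $m_\nu(\gamma)=0$, and contributes nothing to
the formula of Lemma \ref{latticelemma}. Let $a\in Z$ be a tangency with normal
$\nu$, and drop the subscripts from $\sigma_a,t_a,k_a,m_\nu$. In view of
(\ref{local}), it remains to show that for fixed $\gamma$, uniformly in $u$,
\begin{equation}\label{tang}
E_a(\gamma+S)-E_a(S)=\bigl(t+\tfrac12\bigr)m-\beta^\sigma_{\nu,k}(\gamma)+o(1).
\end{equation}
Let ${\cal H}=\{x:\nu\cdot x<\nu\cdot a\}$. Within a bounded distance of $a$,
the curve $\p\Om$ is within $O(1/L)$ of $\p{\cal H}$. Since $U$ is finitely
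inflected, near $a$ the set $\Om$ is convex if $\sigma=1$, and its complement is
convex if $\sigma=-1$. By Lemma \ref{thin}, in the windows,
\begin{equation}\label{twoparts}
d_{\Om\ominus F}=d_{{\cal H}\ominus F}
+\bigl(1_{\Om\ominus F}-1_{{\cal H}\ominus F}\bigr)+o(1).
\end{equation}

{\it The windows.} Translate $\gamma$ so that the first point of its face $\Phi$
is the origin. This translates its window, $\Om\ominus(\gamma+S)$ and
${\cal H}\ominus(\gamma+S)$ together, and now
${\cal H}\ominus(\gamma+S)={\cal H}\ominus S$. Call a lattice line parallel to
$v$ a {\bf row}. On each row passing within $3r$ of $a$, the window of $S$ is an
interval of lattice points.

If $\sigma=1$, the vertex of $\gamma+S$ equals that of $S$ before $a$, and exceeds
it by $mv$ after $a$. So on each such row the window of $\gamma+S$ is that of $S$
with its last $m$ points removed. If $\sigma=-1$, the vertex exceeds that of $S$
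by $mv$ before $a$ and equals it after $a$. So the window of $\gamma+S$ is that
of $S$ with $m$ points added at the beginning.

{\it The first term of (\ref{twoparts}).} The function $d_{{\cal H}\ominus S}$ is
a lattice translate of $d_{\cal H}$, and is constant on each row. Let $\xi$ be
uniform in the cell of $0$. Then $\nu\cdot\xi$ has mean zero and is uniform
modulo $1$. So the values of $d_{\cal H}$, one from each row, add up to
$$\lceil\nu\cdot a\rceil-\E\lceil\nu\cdot a-\nu\cdot\xi\rceil
=\lceil\nu\cdot a\rceil-\nu\cdot a-\tfrac12=\sigma\bigl(\tfrac12-t\bigr).$$
The window of $\gamma+S$ has $\sigma m$ fewer points on each row. Hence this term
contributes $m(t-\frac12)$ to the left side of (\ref{tang}).

{\it The second term.} Let $A_{\cal H}=\Z^2\cap({\cal H}\ominus S)$. We claim that
near $a$ the sets $A$ and $A_{\cal H}$ differ on only one row $\ell$. If
$\sigma=1$ it is the last row of $A_{\cal H}$, and $A\cap\ell$ is the trace of an
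interval $I$ of $k$ points. If $\sigma=-1$ it is the first row beyond
$A_{\cal H}$, and $\ell\setminus A$ is the trace of an interval $I$ of $k$
points.

For $S=\{0\}$ this follows from convexity, with $\ell=\ell_a$. For squares and
$|\nu|>1$, the argument for (\ref{key}) shows that $\Om\ominus S$ is locally a
lattice translate of $\Om$, so the claim is the same. For squares and $|\nu|=1$,
a square near $a$ lies in $\Om$ exactly when its outer edge does. An open
interval with $k'$ integer points contains $(k'-1)_+$ unit edges, and a nonempty
closed one meets $k'+1$. This accounts for the modification of $k_a$, and proves
the claim.

Let $J$ be the window of $S$ on $\ell$. The interval $I$ is cut out by a real
interval coming within distance $3$ of $a$. Also $m|v|\leq2r$, and $\lambda$ is
large. So either $I\subset J$, or $I\cap J$ has at least $m$ points. In both
cases $k'=|I\cap J|$ satisfies $\beta^\sigma_{\nu,k'}=\beta^\sigma_{\nu,k}$. The
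second term of (\ref{twoparts}) vanishes off $\ell$. For $x\in\ell$, we have
$x\in\Om\ominus(\gamma+S)$ exactly when $x+\Phi\subset A$.

If $\sigma=1$, the second term sums to $k'-|J|$ for $S$, and to
$(k'-m)_+-(|J|-m)$ for $\gamma+S$. If $\sigma=-1$, it sums to $|J|-k'$ for $S$,
and to $|J|+m-|(I\cap J)-\Phi|$ for $\gamma+S$. (When $I\not\subset J$, both
$I-\Phi$ and $(I\cap J)-\Phi$ are intervals, and they have the same points in the
window.) In either case the difference is $m-\beta^\sigma_{\nu,k}(\gamma)$. Adding
$m(t-\frac12)$ gives (\ref{tang}).

\subsection{At a corner}\label{cornersect}
Let $W_j$ be the tangent wedge, with apex $z_j$. Define $X_j(\gamma,W_j)$ in the
same way as $X_j(\gamma,\Om)$, with the same windows and with $W_j$ in place of
$\Om$. It is $O(r)$ by Lemma \ref{thin}, and is unchanged by lattice translations
of $W_j$. It does not depend on $R\geq\lambda r$: by (\ref{key}), enlarging $R$
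adds the same sum of values of $d_{W_j}$ to both of its terms.

For a polygon the vertices of the two sides are determined by $W_j$, and
$X_j(\gamma,\Om)=X_j(\gamma,W_j)$ when $r\leq\delta L$. This completes the proof
of Lemma \ref{latticelemma}.
\hfill$\square$\medskip

For curved sides and fixed $\gamma$, the areas occurring in $X_j(\gamma,\Om)$ and
$X_j(\gamma,W_j)$ differ by $o(1)$. The lattice counts are equal if $A$ agrees
with $\Z^2\cap(W_j\ominus S)$ within distance $R+2r$ of $z_j$. Together with
(\ref{tail}) and (\ref{Kj}), this proves the assertion in Remark 3.

\section{Spanning trees}\label{treesect}
Here we prove Corollary \ref{trees}, with $S=[0,1]^2$. Each face of $H$ is either
a square of $A$ or contains a component of $\R^2\setminus\Om$. For large $L$,
different components lie in different faces. By planar duality, ${\cal T}(H)$ is
the number of spanning trees of the dual graph. We root this graph at the outer
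face. If $U$ has no holes, the matrix-tree theorem gives
${\cal T}(H)=\det\Delta_A$.

In general the dual has one more vertex for each hole, and ${\cal T}(H)$ is
$\det\Delta_A$ times the determinant of a Schur complement. Let $\omega_i^L$ be
harmonic on $A$, equal to $1$ at the $i$-th hole, and equal to $0$ at the other
holes and the root. The $(i,j)$ entry of the Schur complement is the current of
$\omega_i^L$ out of the $j$-th hole. It can be computed on a lattice contour
which, after rescaling, approximates a fixed rectilinear contour in $U$ around
that hole. All boundary points of $U$ are regular for Brownian motion, so by
Donsker's theorem the rescaled $\omega_i^L$ converge to $\omega_i$ on compact
subsets of $U$. Their difference quotients then converge as well \cite{CFL}.
Hence the entry tends to $\int_U\nabla\omega_i\cdot\nabla\omega_j$. The limiting
matrix is positive definite, and the first assertion follows.

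For the second, (\ref{match}) applied with any fixed loop gives
$D(S)-D(\{0\})=O(1)$. By Proposition \ref{oneset},
$$|A|-|H|=-V(S)+O(1)=-\frac L2\int_{\p U}\|\nn\|_1\,ds+O(1).$$
\hfill$\square$

\section{Infinitely many inflections}\label{counter}
We prove Theorem \ref{general}(b). Let $U_0$ be a convex $C^\infty$ region below
the $x$-axis whose boundary contains a segment of that axis. Choose disjoint
closed intervals $I_1,I_2,\dots$ inside the segment. Fix a $C^\infty$ bump
function with one maximum and two inflection points. We obtain $U_i$ from
$U_{i-1}$ by placing $M_i$ equal bumps of height $a_i$ on $I_i$, separated by flat
pieces. Each $U_i$ is finitely inflected and has no corners.

Let $u=(0,\frac14)$ and $u'=(0,\frac34)$, and let $L\to\infty$ with
$La_i\equiv\frac12$ modulo $1$. The $M_i$ new peaks, and the $M_i-1$ flat pieces
between them, are tangencies with normal $\nu_0=(0,1)$. For all of them
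$k_a\to\infty$, and $t_a$ equals $\frac34$ for $u$ and $\frac14$ for $u'$. They
contribute $(M_i-\frac12)b_{\nu_0}+o(1)$ to $\Psi(LU_i+u')-\Psi(LU_i+u)$, and
$b_{\nu_0}>0$.

The other tangencies on the new bumps number at most $2M_i$ for each $\nu$. Their
normals lie in a punctured neighborhood of the direction $\nu_0$ which shrinks
as $a_i\to0$. Since $\sum b_\nu<\infty$, they contribute at most $1$ when $a_i$
is small. All remaining tangencies contribute an amount bounded in terms of
$U_{i-1}$.

Choose $M_i$ large and then $a_i$ small. By Theorem \ref{main} there is
$L_i>i$ such that, for $U_i$, the values of
$\log\det\Delta_A-\frac{4G}\pi|A|$ at $(L_i,u)$ and $(L_i,u')$ differ by more
than $i$. We also take $a_i$ so small that the new bumps have $C^i$ norm at most
$2^{-i}$, and that $L_ja_i<\frac14$ for all $j<i$. By the first condition
$U=\bigcup U_i$ has $C^\infty$ boundary. By the second, later bumps do not change
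$A$ at $(L_i,u)$ or $(L_i,u')$. So $U$ has the required property.
\hfill$\square$

\section{Open problems}
\begin{enumerate}
\item The constant $C_0$ is a regularized mean area of the convex hull of a
random walk loop. Does it have a closed form? The same question arises for the
corner terms.
\item Theorem \ref{main} gives no rate of convergence for curved boundaries. What
is the true order of the error for a disk?
\item Mixed boundary conditions are treated in \cite{IK} along lines of symmetry
of the lattice. Is there an analogue of (\ref{mainform}) for them on a curved
boundary?
\item In three dimensions, loops of diameter at least $r$ have weight
$O(r^{-3})$. What replaces $\Psi$ there?
\end{enumerate}

\section{Appendix}
\subsection{Boundaries of erosions}
We prove Lemma \ref{thin}. Since $U$ has no cusps, there are $\epsilon>0$ and
finitely many unit vectors $e_i$ with the following property. Each $z\notin\Om$
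has an index $i$ such that, for $0<s\leq\epsilon L$, the disk of radius
$\epsilon s$ about $z+se_i$ misses $\Om$. The complement of $E=\Om\ominus F$ is a
union of translates of the complement of $\Om$, so it has the same property.

As $E$ has diameter $O(L)$, we may assume $\rho\leq L$. We may also assume
$\eta\leq\epsilon^2L/3$, since otherwise the area of the disk is itself
$O(\eta\rho)$. Let $N_i$ be the $\eta$-neighborhood of the set of points of
$\p E$ with index $i$. If $x\in N_i$ and $3\eta/\epsilon\leq s\leq\epsilon L$,
then the disk of radius $2\eta$ about $x+se_i$ misses $E$, so
$x+se_i\notin N_i$. Thus a segment of length $\epsilon L$ parallel to $e_i$ meets
$N_i$ in a set of length at most $3\eta/\epsilon$. The lemma follows from
Fubini's theorem. For a wedge or half-plane the argument works with $L=\infty$.
\hfill$\square$

\subsection{Faces and Toeplitz determinants}
We prove Proposition \ref{faces} by a cyclic argument in the manner of Spitzer
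\cite{Sp}. An {\bf excursion} is a path of at least one step between points of
$\Z v$, all of whose other vertices satisfy $\nu\cdot x<0$. Let $\Pi(j)$ be the
sum of $4^{-\text{length}}$ over the excursions from $0$ to $jv$. Then $\Pi$ is
even and $\sum_j\Pi(j)<1$.

Consider a path of $n$ steps from $0$ to $\Z v$. Suppose that $\nu\cdot x$ is
maximal at exactly $q$ of the times $0,\dots,n-1$. Then exactly $q$ of the $n$
cyclic rearrangements of its steps are concatenations of excursions, and each of
these consists of $q$ excursions. So, for a quantity which is invariant under
cyclic rearrangement, the sum over all paths with weight $4^{-n}/n$ equals the
sum over concatenations with weight $4^{-n}/q$.

Applied to the endpoint, this gives $\sum_np_n(jv)/n=\sum_q\Pi^{*q}(j)/q$. By
(\ref{cx}), and since $c(jv)=c(j\nu)$, the convolution operator $1-\Pi$ on $\Z$
has symbol $e^{-g}\phi_\nu$. Applied to $\Phi$, it shows that under $w$ the set
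$\Phi$ is distributed, up to translation, as the range of a closed path in $\Z$
with steps $j_1,\dots,j_q$ and weight $\Pi(j_1)\cdots\Pi(j_q)/q$. Expanding the
logarithm, we get for finite $J\subset\Z$
\begin{equation}\label{oned}
-\log\det(1-\Pi)_J=\sum_\gamma w(\gamma)\,\#\{x\in\Z:x+\Phi\subset J\}.
\end{equation}

With $J=I$ this reads $kg-\log T_k(\phi_\nu)=\sum w(\gamma)(k-m)_+$. As
$\sum w=g$, this is the formula for $\beta^+$. Next take $J\supset I$, and
subtract from (\ref{oned}) the same identity for $J\setminus I$. By Jacobi's
formula for complementary minors, the left side becomes the log of the minor of
$((1-\Pi)_J)^{-1}$ on $I$. Letting $J$ increase to $\Z$ we obtain
$$kg+\log T_k(\phi_\nu^{-1})=\sum_\gamma w(\gamma)|I-\Phi|,$$
which is the formula for $\beta^-$.

The strong Szeg\H o theorem (see \cite{DIK}) states that
$\log T_k(e^\psi)\to\sum_{j\geq1}j|\hat\psi_j|^2$ when $\psi$ is real with mean
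zero and this series converges. Letting $k\to\infty$ in the formula for
$\beta^+$ therefore gives $\sum w(\gamma)m_\nu(\gamma)=b_\nu$.

Finally, $h_\gamma(\nn)+h_\gamma(-\nn)$ is the width of $\conv\gamma$ in the
direction $\nn$, which is $\frac12\sum_\nu m_\nu(\gamma)|v\cdot\nn|$. Since $w$
is invariant under $\gamma\mapsto-\gamma$,
$$\sum_\gamma w(\gamma)h_\gamma(\nn)=\frac14\sum_\nu b_\nu|v\cdot\nn|
=\frac14\sum_xc(x)^2|x\cdot\nn|.$$
\hfill$\square$

\end{document}
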